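\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\pc}{\preccurlyeq}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral order and the motion of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Borcea and Shapiro says that the operators $1+\la\frac{d}{dz}$,
$\la\in\bR$, preserve the spectral order on hyperbolic polynomials. We prove
it by one implicit differentiation and a comparison of signs, using neither
matrices nor a decomposition of majorization into elementary steps. A similar
comparison applies to a wide class of linear hyperbolicity preservers, where
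it replaces an appeal to the Helton--Vinnikov theorem.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Write $\calH_n$ for the set of monic polynomials of degree $n$ with only real
zeros. Polynomials with only real zeros are called \emph{hyperbolic}, and
\emph{strictly hyperbolic} when no zero is repeated. Let $P,Q\in\calH_n$ have
zeros $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$, respectively, and put
$$d_k=(x_1+\dots+x_k)-(y_1+\dots+y_k),\qquad 1\le k\le n.$$
The \emph{spectral order}, or majorization order, is given by
$$P\pc Q\quad\Longleftrightarrow\quad d_1,\dots,d_{n-1}\ge 0\ \text{ and }\ d_n=0.$$
By the classical theorem of Hardy, Littlewood and P\'olya \cite{HLP}, it is
equivalent to require that $\sum f(x_i)\le\sum f(y_i)$ for all convex
$f:\bR\to\bR$, or that $x$ be the image of $y$ under a doubly stochastic
matrix. We shall work only with the partial sums.

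Our aim is a simpler proof of the main theorem of Borcea and Shapiro
\cite[Theorem 2]{BS}:

\begin{theorem}\label{main}
For every $\la\in\bR$, the map $P\mapsto P+\la P'$ sends $\calH_n$ into itself,
and $P\pc Q$ implies $P+\la P'\pc Q+\la Q'$.
\end{theorem}

As in \cite{BS}, there is a companion statement for the derivative.

\begin{corollary}\label{der}
For $n\ge2$, the map $P\mapsto P'/n$ from $\calH_n$ to $\calH_{n-1}$ preserves
the spectral order.
\end{corollary}

We know of three earlier proofs. The one outlined in \cite{BS} and completed by
Borcea \cite{B} joins $Q$ to $P$ by a finite chain of contractions of adjacent
zeros. For each contraction it follows the zeros as functions of two parameters
and locates them relative to the critical points. Borcea and Br\"and\'en
\cite{BB} treat general hyperbolicity preservers by combining contractions with
the Helton--Vinnikov theorem and Ky Fan's convexity theorem for sums of
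eigenvalues. The simplest of the three is Pereira's proof by matrix analysis
\cite{P}. In our own reconstruction, which may differ in detail from \cite{P},
the matrix argument has three ingredients. A determinant identity exhibits
$P+\la P'$ as the characteristic polynomial of
$\operatorname{diag}(x)-\la J$, where $J$ is the all-ones matrix. Birkhoff's
theorem writes $x$ as a convex combination of permutations of $y$. The spectral
theorem and Ky Fan's theorem then compare the eigenvalues.

The proof below needs none of these tools. It uses the intermediate value
theorem, implicit differentiation and the continuity of zeros. The idea is that
when two adjacent zeros of $P$ approach each other at equal speeds, every zero
of $P+\la P'$ moves in the same direction as the nearer of the two. This fixes
the sign of the derivative of every partial sum, and one can then pass from the
zeros of $Q$ to those of $P$ along a straight line.

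The motion towards the midpoint is not a new observation. It can be read off
from the formulas in \cite[\S1.1]{B}, and for critical points it is the root
squeezing theorem of Boelkins, From and Kolins \cite{BFK}. Integration along a
segment is the usual proof of the Schur--Ostrowski criterion
\cite[Ch.~3.A]{MO}. Our point is that, once the zeros are differentiated
through the logarithmic derivative, these two observations make a complete
proof.

The method does not depend on a matrix model, and it also gives the following
case of \cite[Theorem 1]{BB}. Here $\calH_0=\{1\}$.

\begin{theorem}\label{gen}
Let $m,n\ge2$ and let $T$ be a linear operator on $\bR[z]$ with
$T(\calH_n)\subseteq\calH_m$. Assume that for $r=1,2$ it sends every element of
$\calH_{n-r}$ to a positive multiple of an element of $\calH_{m-r}$. Then
$P\pc Q$ in $\calH_n$ implies $TP\pc TQ$.
\end{theorem}

Theorem~\ref{main} and its corollary are proved in \S\ref{s11}, and
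Theorem~\ref{gen} in \S\ref{s12}. Some by-products and a question are collected
in \S\ref{s2}.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{s11}

We may assume that $\la\ne0$. Adding $j\ve$ to both $x_j$ and $y_j$ does not
change the $d_k$. Since zeros depend continuously on coefficients, it therefore
suffices to treat $x$ and $y$ in the open convex set
$\Omega=\{u\in\bR^n: u_1<\dots<u_n\}$.

For $u\in\Omega$ let $P_u(z)=\prod_j(z-u_j)$. Then
$$P_u+\la P_u'=(1-\la F)P_u,\qquad\text{where}\quad
F(z)=\sum_{j=1}^n\frac1{u_j-z}.$$
The function $F$ takes every real value on each interval $(u_j,u_{j+1})$, every
positive value on $(-\infty,u_1)$, and every negative value on $(u_n,\infty)$.
So $P_u+\la P_u'$ has $n$ distinct real zeros $z_1<\dots<z_n$, the solutions of
$F(z)=1/\la$. Being simple, they are smooth functions of $u$. Differentiating
$F(z_i)=1/\la$ gives
\begin{equation}\label{jac}
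\frac{\partial z_i}{\partial u_j}=\frac{c_i}{(z_i-u_j)^2},
\qquad c_i=\frac1{F'(z_i)}>0.
\end{equation}

Fix $j<n$ and let $\delta_j=\partial/\partial u_j-\partial/\partial u_{j+1}$.
By \eqref{jac}, $\delta_jz_i$ is positive when $z_i$ is nearer to $u_j$ than to
$u_{j+1}$, and negative when it is nearer to $u_{j+1}$. Thus in the sequence
$\delta_jz_1,\dots,\delta_jz_n$ all positive terms precede all negative ones.
The terms add up to zero, because $\sum z_i=\sum u_i-n\la$. Hence the partial
sums $S_k=z_1+\dots+z_k$ satisfy
\begin{equation}\label{key}
\delta_jS_k\ge0\ \text{ for all }k,\text{ with equality for the full sum.}
\end{equation}

Finally, $d_n=0$ gives $x-y=\sum_{j<n}d_j(e_j-e_{j+1})$, where $(e_j)$ is the
standard basis. Along the segment $u=y+t(x-y)$, $0\le t\le1$, which lies in
$\Omega$, we therefore have
\begin{equation}\label{seg}
\frac{dS_k}{dt}=\sum_{j<n}d_j\,\delta_jS_k\ge0.
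\end{equation}
So $S_k(x)\ge S_k(y)$, with equality for the full sum. This says that
$P+\la P'\pc Q+\la Q'$. \qed

\medskip

Corollary~\ref{der} is proved in the same words with $1/\la$ replaced by $0$:
the zeros of $P_u'=-FP_u$ are the $n-1$ solutions of $F(z)=0$, and their sum is
$(1-\frac1n)\sum u_i$.

\subsection{Proof of Theorem \ref{gen}}\label{s12}

We need a standard fact about pencils.

\begin{lemma}\label{pencil}
Let $U,V$ be real polynomials with positive leading coefficients and
$\deg U=\deg V+1$. If $V$ and all $U+tV$, $t\in\bR$, are strictly hyperbolic,
then $U$ and $V$ have no common zero and all residues of $V/U$ are positive.
\end{lemma}

\begin{proof}
At a real zero of $W=U'V-UV'$, some nontrivial real combination of $U$ and $V$
would have a multiple zero. So $W$ has no real zero. Its leading coefficient is
positive, hence $W>0$ on $\bR$. In particular $U'V>0$ at the zeros of $U$.
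\end{proof}

For $\ve\neq0$, the operator $1+\ve\frac{d}{dz}$ lowers the multiplicity of each
zero of a hyperbolic polynomial by one, and the count in \S\ref{s11} shows that
the new zeros are real and simple. Replacing $T$ by $(1+\ve\frac{d}{dz})^mT$
and letting $\ve\to0$ at the end, we may thus assume that $T$ sends
$\calH_n$, $\calH_{n-1}$ and $\calH_{n-2}$ to strictly hyperbolic polynomials.
For $u\in\Omega$, let $z_1<\dots<z_m$ now denote the zeros of $TP_u$. The first
and last paragraphs of the proof of Theorem~\ref{main} apply unchanged, so only
\eqref{key} has to be checked.

Fix $j<n$, write $P_u=(z-u_j)(z-u_{j+1})R$, and set
$$A=TP_u,\qquad B=T\bigl((z-u_{j+1})R\bigr),\qquad C=TR.$$
For real $t$ we have $A+tB\in T(\calH_n)$ and $B+tC\in T(\calH_{n-1})$. By
Lemma~\ref{pencil}, the zeros $w_l$ of $B$ differ from the $z_i$, and
$$\frac BA=\sum_{i=1}^m\frac{a_i}{z-z_i},\qquad
\frac CB=\sum_{l=1}^{m-1}\frac{b_l}{z-w_l},\qquad a_i,b_l>0.$$
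Since $\delta_jP_u=(u_{j+1}-u_j)R$ and $a_i=B(z_i)/A'(z_i)$, differentiation of
$A(z_i)=0$ yields
$$\delta_jz_i=-(u_{j+1}-u_j)\frac{C(z_i)}{A'(z_i)}
=(u_{j+1}-u_j)\sum_{l=1}^{m-1}b_l\,\frac{a_i}{w_l-z_i}.$$
For fixed $l$, the numbers $a_i/(w_l-z_i)$, $1\le i\le m$, are first positive
and then negative, and they add up to $B(w_l)/A(w_l)=0$. Their partial sums are
therefore nonnegative, and \eqref{key} follows. \qed

\section{Remarks and open questions}\label{s2}

\begin{remark}
The proof in \S\ref{s11} also gives strict inequalities. At most one of the
numbers $\delta_jz_1,\dots,\delta_jz_n$ vanishes, so $\delta_jS_k>0$ for $k<n$.
By \eqref{seg}, if $P\pc Q$ are distinct and strictly hyperbolic and $\la\ne0$,
then all $n-1$ inequalities expressing $P+\la P'\pc Q+\la Q'$ are strict.
\end{remark}

\begin{remark}
The positivity of \eqref{jac} yields the orbit theorem \cite[Theorem 3]{BS}, by
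essentially the argument indicated there. Fix $k<n$, add $t$ to
$u_{k+1},\dots,u_n$, and let $t\to+\infty$. All the $z_i$ increase, and
$(-t)^{k-n}P_u$ tends to $G=\prod_{j\le k}(z-u_j)$. Hence $z_1,\dots,z_k$ tend
to the zeros of $G+\la G'$, whose sum is $u_1+\dots+u_k-k\la$. It follows that
$\sum_{i\le k}(z_i+\la)\le\sum_{i\le k}u_i$ at $t=0$. By continuity,
$P(z)\pc(P+\la P')(z-\la)$ for every $P\in\calH_n$.
\end{remark}

\begin{remark}
The double partial fraction expansion in \S\ref{s12} is of the kind used in
\cite{BS} to study the dependence of the zeros on $\la$. Jacobians of root
maps such as \eqref{jac} are also central to recent work on finite free
information inequalities \cite{GSS}.
\end{remark}

Ky Fan's theorem shows that the sums $S_k$ of \S\ref{s11} are concave functions
of $u$. This is more than Theorem~\ref{main} requires, and our argument does
not give it. Can this concavity also be obtained by a comparison of signs?

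\end{document}
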